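\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\op}[1]{\mbox{\textsc{#1}}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\nca}{\mathrm{nca}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\sig}{\mathrm{sig}}

\newcounter{count}
\newtheorem{thm}[count]{Theorem}
\newtheorem{lemma}[count]{Lemma}
\newtheorem{defn}[count]{Definition}

\title{Mergeable Trees and Dictionaries Without Amortization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic data structure for heap-ordered forests that supports \op{Link}, \op{Cut} and the \op{Merge} of two arbitrarily interleaved root paths in $\Oh(\log^3 n)$ \emph{worst-case} time. It answers root and nearest common ancestor queries in $\Oh(\log^2 n)$ worst-case time. One \op{Merge} can change $\Omega(n)$ arcs, and the earlier structures that support \op{Merge} together with \op{Cut} can spend linear time on a single operation. For Union-Split-Find with interleaved unions, we obtain $\Oh(\log^2 n)$ worst-case time per operation.

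We also show where amortization is needed. Under the Online Matrix-Vector conjecture, supporting \op{Parent} in a mergeable tree or \op{Search} in a mergeable dictionary requires $n^{1/2-o(1)}$ worst-case time. For dictionaries we match this with $\Oh(\sqrt n\log n)$. Thus \op{Find} and \op{Search}, whose amortized complexities are both $\Theta(\log n)$, are conditionally far apart in the worst case.
\end{abstract}

\section{Introduction}

Let $F$ be a rooted forest on the nodes $1,\ldots,n$ in which every parent is smaller than its children. The \emph{root path} of a node is the set of its ancestors, including the node itself. A \emph{Mergeable Tree}~\cite{GKSTW} maintains $F$ under the following operations:
\begin{itemize}
\item $\op{Merge}(v,w)$: Let $P$ and $Q$ be the root paths of $v$ and $w$. The parent of each node of $P\cup Q$ becomes its predecessor in $P\cup Q$, if it has one.
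\item $\op{Cut}(v)$: Detaches $v$ from its parent.
\item $r\leftarrow\op{Root}(v)$: Returns the root of the tree containing $v$.
\item $u\leftarrow\op{NCA}(v,w)$: Returns the nearest common ancestor of $v$ and $w$, if there is one.
\item $p\leftarrow\op{Parent}(v)$: Returns the parent of $v$.
\end{itemize}
Linking a root $v$ below a node $w<v$ of another tree is the special case $\op{Merge}(v,w)$.

When every tree is a path, the trees are sorted sets and we have the setting of the \emph{Mergeable Dictionary} of Iacono and \"Ozkan~\cite{IO}. There, $\op{Merge}(A,B)$ unites two sets and $\op{Split}(S,x)$ separates the elements of $S$ that are at most $x$ from the rest. $\op{Find}(x)$ names the set containing $x$, and $\op{Search}(S,x)$ returns the largest element of $S$ that is at most $x$. Without \op{Search}, this is \emph{Union-Split-Find}~\cite{Lai}.

The known efficient solutions to these problems are amortized. They carry out every merge explicitly, and a merge may alternate between its two inputs $\Omega(n)$ times. We show that this cost is avoidable for every operation except \op{Parent} and \op{Search}.

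\begin{center}
\begin{tabular}{lll}
\hline
Operations & Known, amortized & This paper, worst case\\
\hline
\op{Merge}, \op{Cut}, \op{Root}, \op{NCA} & $\Oh(\log^2 n)$~\cite{GKSTW} & $\Oh(\log^3 n)$ update, $\Oh(\log^2 n)$ query\\
\op{Merge}, \op{Split}, \op{Find} & $\Oh(\log n)$~\cite{IO} & $\Oh(\log^2 n)$\\
\op{Merge}, \op{Split}, \op{Search} & $\Oh(\log n)$~\cite{IO} & $\Oh(\sqrt n\log n)$, conditionally $n^{1/2-o(1)}$\\
\op{Merge}, \op{Parent} & $\Oh(\log n)$~\cite{GKSTW} & conditionally at least $n^{1/2-o(1)}$\\
\hline
\end{tabular}
\end{center}

We do not settle the conjecture of~\cite{GKSTW,IO} that all Mergeable Tree operations can be done in $\Oh(\log n)$ amortized time. The improvement here is in the worst case only. We work on a word RAM whose words can hold a node and the index of an operation. Logarithms are base two.

\subsection{High-Level Description}

Our structure never forms the current forest. It stores an old snapshot and a record of the updates made since then. The record is divided into $\Oh(\log n)$ \emph{windows} of geometrically increasing size, and a query follows its arguments through these windows.

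For sets, following an element is simple. At a \op{Merge} it moves to the union, and at a \op{Split} a single comparison decides where it goes. A window is therefore a network of switches. We preprocess it so that any key can cross the whole network in logarithmic time.

Trees raise two further difficulties. First, no single comparison tells whether a \op{Cut} carries a given node away. We restrict the forest to the nodes that the window touches, and replay the window while maintaining a partition into vertical paths. Each tree update then becomes $\Oh(\log n)$ splits and unions of paths, amortized over the window, so the window is again a network of switches.

Second, a node can enter this network only after we know where it hangs from the touched part of the forest. That is itself a search problem in an earlier forest, which is also not stored. A naive recursion would make $\Theta(\log n)$ calls per window and take superpolylogarithmic time. Instead we give each node a \emph{signature}, a string with one symbol per window. The lexicographic order of signatures is a preorder of the forest, and the first position where two signatures differ determines the nearest common ancestor. The search becomes a lookup of one string in a sorted list.

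\subsection{Relationship to existing work}

\subsubsection{Mergeable Dictionaries and Union-Split-Find}

Farach and Thorup~\cite{FT} bounded the amortized number of alternations in a merge, which gives $\Oh(\log^2 n)$ amortized time. Lai~\cite{Lai} posed Union-Split-Find. Iacono and \"Ozkan~\cite{IO} reached $\Oh(\log n)$ amortized time, matching the lower bound that follows from~\cite{PD}. Karczmarz~\cite{Kar} gave a simpler structure, and Bille, Ettienne and G{\o}rtz~\cite{BEG} added shifts.

In~\cite{IO}, the linear lower bound for merging two sets~\cite{DLM} is given as the obstacle to sublinear worst-case time. That bound applies to computing the merged order, which our updates do not do. We use the main theorem of~\cite{IO} as a subroutine, in the following form.

\begin{thm}[\cite{IO}]\label{thm:io}
Starting from the singletons of an ordered universe of size $N$, any sequence of $m$ \op{Find}, \op{Search}, \op{Split} and \op{Merge} operations can be executed in $\Oh(N+m\log N)$ total time.
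\end{thm}

\subsubsection{Mergeable Trees}

Georgiadis, Kaplan, Shafrir, Tarjan and Werneck~\cite{GKSTW} support all five operations in $\Oh(\log^2 n)$ amortized time, and in $\Oh(\log n)$ amortized time if there are no cuts. Their third method is the closest earlier result to ours. It turns each merge into at most one cut and one link in an ordinary dynamic tree, so it inherits worst-case bounds from that structure. It excludes both \op{Cut} and \op{Parent}. We show that \op{Cut} can be restored, and that \op{Parent} conditionally cannot.

\subsubsection{Techniques}

Static structures on geometrically growing blocks, built in the background, come from Bentley and Saxe~\cite{BS} and from Overmars and van Leeuwen~\cite{OvL}. Shrinking a graph to the part touched by a block of updates is familiar from offline algorithms such as Eppstein's~\cite{Epp}. The solid paths and their heavy-light analysis are due to Sleator and Tarjan~\cite{ST}. The pointers in Lemma~\ref{lem:route} are in the spirit of fractional cascading~\cite{CG}. The lower bound follows the pattern of P\v{a}tra\c{s}cu's multiphase problem~\cite{Pat} and uses the conjecture of Henzinger, Krinninger, Nanongkai and Saranurak~\cite{HKNS}.

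\subsection{Future Work}

The amortized $\Oh(\log n)$ conjecture remains the main question. In the worst case, it would be interesting to reduce our update time to $\Oh(\log^2 n)$, and to extend the $\Oh(\sqrt n\log n)$ bound from \op{Search} to \op{Parent}. As in~\cite{IO}, we keep the set of nodes fixed.

\section{Union-Split-Find and the $\Oh(\log^2 n)$ Worst-Case Bound}
\label{sec:usf}

We begin with sets, and develop two tools that are reused for trees. Every update gives fresh names to the sets it creates, and \op{Find} returns the current name. Sets may be empty.

\subsection{Switching Networks}

\begin{defn}
A \emph{switching network} is a directed acyclic graph in which every vertex other than a sink has a \emph{threshold} $\theta$, a left arc and a right arc. A key $x$ leaves such a vertex by the left arc if $x\le\theta$, and by the right arc otherwise.
\end{defn}

A sequence of splits and unions defines a switching network with one vertex for each set that is used or created. A set that is split at $\theta$ has threshold $\theta$ and arcs to its two parts. A set that enters a union has an arbitrary threshold and both arcs to the union. An element that starts at the vertex of its initial set arrives at the vertex of its final set.

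\begin{lemma}\label{lem:route}
A switching network with $N$ vertices can be preprocessed in $\Oh(N\log N)$ time and space so that the sink reached from any given vertex by any given key is found in $\Oh(\log N)$ time.
\end{lemma}

\begin{proof}
The thresholds divide the keys into at most $N+1$ intervals. Build a balanced binary tree whose leaves are these intervals, and let $J_z$ be the union of the intervals below a tree node $z$. Call a vertex \emph{alive at $z$} if it is not a sink and its threshold separates two keys of $J_z$. All non-sinks are alive at the root, and none is alive at a leaf. Each vertex is alive at $\Oh(\log N)$ tree nodes.

At a non-sink that is not alive at $z$, all keys of $J_z$ take the same arc. Hence the following pointers are well defined for every $u$ alive at $z$:
\begin{itemize}
\item For each arc $e$ of $u$, $\mathrm{next}_z(e)$ is the first vertex that is a sink or alive at $z$ on the route of a key of $J_z$ starting at the head of $e$.
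\item For each child $z'$ of $z$, $\mathrm{down}_{z'}(u)$ is the first vertex that is a sink or alive at $z'$ on the route of a key of $J_{z'}$ starting at $u$.
\end{itemize}
For a sink $u$, let $\mathrm{down}_{z'}(u)=u$.

At the root, $\mathrm{next}$ is given by the network. Given $\mathrm{next}_z$, process the vertices alive at $z$ in reverse topological order. If $u$ is alive at $z'$, then $\mathrm{down}_{z'}(u)=u$. Otherwise all keys of $J_{z'}$ leave $u$ by the same arc $e$, and $\mathrm{down}_{z'}(u)=\mathrm{down}_{z'}(\mathrm{next}_z(e))$. Finally, $\mathrm{next}_{z'}(e)=\mathrm{down}_{z'}(\mathrm{next}_z(e))$ for the arcs $e$ of vertices alive at $z'$. Each pointer takes constant time.

A query descends to the leaf containing its key and follows one $\mathrm{down}$ pointer per level. It stays on the route of the key and ends at a sink.
\end{proof}

\subsection{The Schedule}
\label{sec:schedule}

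Number the updates $1,2,\ldots$, and let \emph{time $t$} be the moment after update $t$. Let $L=\lceil\log n\rceil\ge1$. For $0\le i\le L$, a \emph{block of level $i$} is an interval $(\sigma,\sigma+2^i]$ of updates, where $2^i$ divides $\sigma$. Blocks of level less than $L$ are \emph{windows}. For a block of level $L$ we store a \emph{snapshot}, an explicit copy of the state at its end. There is also a snapshot of time $0$.

\begin{defn}
The \emph{predecessor} of a window $(\sigma,\sigma+2^i]$ is the initial snapshot if $\sigma=0$. Otherwise it is the block of level $i+1$ ending at $\sigma$ if $2^{i+1}$ divides $\sigma$, and the block of level $i$ ending at $\sigma$ if not. The \emph{chain} of a window is obtained by following predecessors until a snapshot is reached.
\end{defn}

The construction of a block of level $i\ge1$ ending at time $\tau$ is spread evenly over updates $\tau+1,\ldots,\tau+2^{i-1}$. The window $(\tau-1,\tau]$ is built as the last step of update $\tau$. A snapshot is built from the previous snapshot and the updates between them. Queries at time $t>0$ use the chain of $(t-1,t]$.

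\begin{lemma}\label{lem:schedule}
The schedule has the following properties.
\begin{enumerate}
\item A chain contains at most two windows of each level.
\item When the construction of a window begins, the rest of its chain is complete.
\item At any time, at most one block per level is under construction, and only $\Oh(1)$ blocks per level need to be stored.
\end{enumerate}
\end{lemma}

\begin{proof}
If a window of level $i$ has a predecessor of the same level, that predecessor starts at a multiple of $2^{i+1}$. This proves the first claim.

The predecessor of $(\sigma,\sigma+2^i]$ ends at $\sigma$ and has level at most $i+1$. It is therefore finished by update $\sigma+2^i$, before work on $(\sigma,\sigma+2^i]$ begins. The second claim follows by induction.

The construction periods of one level are disjoint. A block of level $i$ under construction at time $t$ ends no earlier than $t-2^i$. By the first claim, a block of level $j$ in its chain ends no earlier than $t-2^i-\sum_{l=i}^{j}2^{l+1}\ge t-2^{j+3}$. The memory of older blocks can be reused.
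\end{proof}

\subsection{The Worst-Case $\Oh(\log^2 n)$ Bound}

\begin{thm}\label{thm:usf}
After $\Oh(n)$ initialization time, \op{Merge}, \op{Split} and \op{Find} can be supported in $\Oh(\log^2 n)$ worst-case time each, using $\Oh(n\log n)$ space.
\end{thm}

\begin{proof}
A snapshot lists the name of the set of each element. A window of $k$ updates stores its switching network, which has $\Oh(k)$ vertices, preprocessed by Lemma~\ref{lem:route}. It also stores a sorted table from set names to vertices. This takes $\Oh(k\log n)$ time and space. A snapshot is computed in $\Oh(n\log n)$ time by routing every element through the network of its block. Each level thus costs $\Oh(\log n)$ time per update.

$\op{Find}(x)$ reads the name of the set of $x$ from the snapshot of the current chain, and visits the windows from oldest to newest. If the current name occurs in a window, $x$ is routed through it. Otherwise the name is unchanged. There are $\Oh(\log n)$ windows, and each takes $\Oh(\log n)$ time.
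\end{proof}

\section{Windows of Tree Updates}
\label{sec:window}

We add a node $0$ as the parent of all roots, so that the forest becomes one tree. $\op{Cut}(v)$ now makes $0$ the parent of $v$, and the definition of \op{Merge} is unchanged. Two nodes were in different trees exactly when their nearest common ancestor is $0$. Write $F_t$ for the tree at time $t$ and $\nca_t$ for nearest common ancestors in it. For $y\ne0$, let $\rt_t(y)$ be the child of $0$ that is an ancestor of $y$.

In this section we fix a block $(\sigma,\tau]$ of $k$ updates and turn it into a switching network.

\subsection{The Skeleton}

\paragraph{Definitions}
Let $S$ be a set of $\Oh(k)$ nodes that is closed under $\nca_\sigma$ and contains $0$ and every argument of an update in the block. We also require that $S$ contain $\rt_\sigma(s)$ for each nonzero $s\in S$. The \emph{skeleton} $K$ is the set of ancestors of $S$ in $F_\sigma$. It may be much larger than $S$, and it is never stored.

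By induction, $K$ remains closed under taking parents throughout the block, and only nodes of $K$ change their parents. Indeed, a \op{Merge} rearranges two root paths that lie in $K$, and a \op{Cut} moves a node of $K$ below $0$.

A \op{Cut} may leave some nodes of $K$ with no descendant in $S$. To prevent this, $\op{Cut}(v)$ leaves a new leaf, called a \emph{ghost}, in the old position of $v$. The ghosts receive distinct values, each strictly between $v-1$ and $v$, so parents remain smaller than children. A ghost is never an argument, so it stays a leaf and never lies on a merged path.

Let $X_t$ be the tree at time $t$ on $K$ and the ghosts created so far. The nodes of $S$ and the ghosts are \emph{marked}. The \emph{compressed tree} $C_t$ consists of the marked nodes, and the parent of a node in $C_t$ is its nearest marked proper ancestor in $X_t$.

\paragraph{Invariants}
We maintain a partition of $X_t$ into vertical \emph{solid paths} with the following properties.
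\begin{description}
\item[(I0)] The bottom node of every solid path is marked.
\item[(I1)] The parent of the top node of every solid path is marked, unless the top node is $0$.
\item[(I2)] Every child of $0$ is marked.
\end{description}

A node with two children is the parent of the top of some solid path. By (I1), the marked nodes are therefore closed under nearest common ancestors. So nearest common ancestors of marked nodes are the same in $C_t$ as in $X_t$.

Initially there is one solid path for each $s\in S$. It consists of $s$ and its ancestors that lie strictly below the parent of $s$ in $C_\sigma$. The path of $0$ is $\{0\}$. These paths partition $K$: a node $x\in K$ lies on the path of the nearest common ancestor of all its descendants in $S$, and on no other. The invariants hold by the choice of $S$.

We store only the marked nodes of each solid path, as one set of the dictionary of Theorem~\ref{thm:io}. Its universe consists of $S$ and all ghosts of the block, which are known in advance. With each set we store its bottom node and the parent of the top of the path. This information determines $C_t$.

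\subsection{Operations}

To \emph{split a solid path at $\theta$} is to separate its nodes that are at most $\theta$, which form its upper part, from the others.

\paragraph{Expose} This auxiliary operation makes the root path of a marked node $v$ a solid path.

\medskip\noindent\underline{$\op{Expose}(v)$}:
\begin{enumerate}
\item If $v$ is not the bottom of its solid path, split that path at $v$.
\item While the solid path $\pi$ of $v$ does not contain $0$, perform a \emph{splice}. Let $u$ be the parent of the top of $\pi$. If $u$ is not the bottom of its solid path, split that path at $u$. Then unite the solid path of $u$ with $\pi$.
\end{enumerate}

\paragraph{Correctness} The tree does not change. Every split is at a marked node, so (I0) and (I1) are preserved.

\paragraph{Merge} Call $\op{Expose}(v)$ and then $\op{Expose}(w)$. If $v$ and $w$ are now on different solid paths, unite those two paths.

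\paragraph{Correctness} Let $P$ and $Q$ be the root paths of $v$ and $w$. After the two calls, $Q$ is a solid path. If $v\in Q$, the merge changes nothing. Otherwise the solid path of $v$ is $P\setminus Q$, and the union is $P\cup Q$. After the merge this set is a vertical path from $0$ to $\max(v,w)$. No other node changes its parent, and $0$ gains no child. Hence the invariants are preserved.

\paragraph{Cut} Call $\op{Expose}(v)$ and split the solid path of $v$ at $v-1$. Append the new ghost to the upper part. The lower part is $\{v\}$, and its parent becomes $0$.

\paragraph{Correctness} The upper part ends in the ghost, which is marked. The node $v$ and its new parent are marked. Hence the invariants are preserved.

\medskip

The splits and unions above define a switching network, as in Section~\ref{sec:usf}. The essential point is that they are valid for \emph{all} nodes of the solid paths, marked or not. A node $x\in K$ that starts at the vertex of its initial solid path arrives at the vertex of its solid path in $X_\tau$.

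\subsection{The Analysis of the Operations}

\begin{lemma}\label{lem:replay}
Given $C_\sigma$ and the $k$ updates, the tree $C_\tau$ and the switching network can be computed in $\Oh(k\log^2(2k))$ time. The network has $\Oh(k\log(2k))$ vertices.
\end{lemma}

\begin{proof}
There are $N=\Oh(k)$ marked nodes in total. An arc of the compressed tree is \emph{dashed} if its ends are on different solid paths. It is \emph{heavy} if the subtree of its lower end contains more than half of the subtree of its upper end, and \emph{light} otherwise. A node has at most one heavy arc below it, and a root path has at most $\log N$ light arcs. Let $\Phi$ be the number of heavy dashed arcs. Initially $\Phi\le N$, and $\Phi$ is never negative.

A \emph{step} is an \op{Expose}, the final union of a \op{Merge}, or the part of a \op{Cut} that follows its \op{Expose}. Let $\pi$ be the solid path containing $0$ after a step. If the upper end of an arc is not on $\pi$, then the step changed neither the subtree of that end nor the arc's being dashed. So every new heavy dashed arc has its upper end on $\pi$. Unless that end is the bottom of $\pi$, the arc of $\pi$ below it is light. A step therefore creates at most $\log N+1$ heavy dashed arcs.

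Each splice makes a dashed arc on the exposed root path solid. At most $\log N$ of these arcs per \op{Expose} are light, and each of the others removes one unit of $\Phi$. Summing over the $\Oh(k)$ steps, there are $\Oh(k\log(2k))$ splices.

Each splice and each step creates $\Oh(1)$ further vertices of the network and uses $\Oh(1)$ further dictionary operations. Theorem~\ref{thm:io} gives the time bound. Reading off $C_\tau$ takes $\Oh(N)$ more dictionary operations.
\end{proof}

\section{Our Data Structure}
\label{sec:ds}

We use the schedule of Section~\ref{sec:schedule}. A snapshot stores the whole tree, a preorder numbering, the root of every node, and a structure for constant-time nearest common ancestor queries~\cite{BFC}. We describe what a window stores after explaining how it is used.

\subsection{Signatures}

Fix a window $W=(\sigma,\tau]$ with skeleton $K$.

\begin{defn}
The \emph{exit} of a node $y$ in $W$ is its lowest ancestor in $F_\sigma$ that belongs to $K$. The \emph{carrier} of a node $x\in K$ is the bottom of the solid path of $x$ in $X_\tau$. The \emph{symbol} of $y$ in $W$ is the pair formed by its exit and the carrier of that exit.
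\end{defn}

\begin{lemma}\label{lem:exit}
Let $y$ and $y'$ have exits $x$ and $x'$.
\begin{enumerate}
\item If $x=x'$, then $\nca_\tau(y,y')=\nca_\sigma(y,y')$. Otherwise $\nca_\tau(y,y')=\nca_\tau(x,x')$.
\item Let $y\ne0$. If $x=0$, then $\rt_\tau(y)=\rt_\sigma(y)$. Otherwise $\rt_\tau(y)=\rt_\tau(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nodes outside $K$ keep their parents, so the path from $y$ to $x$ is the same at times $\sigma$ and $\tau$. This gives the second claim and the case $x=x'$ of the first. If $x\ne x'$, the paths from $y$ to $x$ and from $y'$ to $x'$ are disjoint. All ancestors of $x$ and $x'$ lie in $K$. So the common ancestors of $y$ and $y'$ are those of $x$ and $x'$.
\end{proof}

Fix a preorder of $C_\tau$. It extends to a preorder of $X_\tau$, because every unmarked node of $X_\tau$ has exactly one child. We order symbols by the positions of their exits in this preorder.

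\begin{lemma}\label{lem:symbol}
After linear-time preprocessing of $C_\tau$, the order of two symbols $(x,c)$ and $(x',c')$ and the node $\nca_\tau(x,x')$ can be found in constant time. So can $\rt_\tau(x)$ if $x\ne0$.
\end{lemma}

\begin{proof}
Let $u$ be the nearest common ancestor of $c$ and $c'$ in $C_\tau$, and hence in $X_\tau$. Both $x$ and $u$ are ancestors of $c$, and both $x'$ and $u$ are ancestors of $c'$.

If $\min(x,x')\le u$, then $x$ and $x'$ lie on a common root path. The smaller one is their nearest common ancestor, and it comes first in preorder. Otherwise $x$ and $x'$ lie in different subtrees of $u$. Their nearest common ancestor is then $u$, and they are ordered as $c$ and $c'$ are.

By (I2), $\rt_\tau(x)$ is the child of $0$ above $c$ in $C_\tau$, which we store with $c$.
\end{proof}

\begin{defn}
The \emph{signature} of a node $y$ at a snapshot is the one-symbol string $y$, where these symbols are ordered by the preorder of the snapshot. At a window $W$ with predecessor $W'$, the signature $\sig_W(y)$ is the symbol of $y$ in $W$ followed by $\sig_{W'}(y)$.
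\end{defn}

By Lemma~\ref{lem:schedule}, signatures have length $\Oh(\log n)$. In two signatures at the same window, symbols in the same position come from the same block and can be compared in constant time.

\begin{lemma}\label{lem:preorder}
The lexicographic order of the signatures at $W$ is a preorder of $F_\tau$.
\end{lemma}

\begin{proof}
We use induction along the chain. The claim holds at a snapshot. Suppose that the signatures at $W'$ give a preorder of $F_\sigma$, and order the children of each node in $F_\tau$ as follows. Children outside $K$ come first, in their order at time $\sigma$. Children in $K$ follow, in the preorder of $X_\tau$.

In the resulting preorder, the nodes with exit $x$ form a contiguous group that begins with $x$. Within a group, the order is the one at time $\sigma$. The groups are arranged by the preorder of $X_\tau$. This is exactly the lexicographic order.
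\end{proof}

\subsection{The \op{Root} and \op{NCA} Operations}
\label{sec:queries}

Suppose that we have the signatures of two distinct nodes $y$ and $y'$ at $W$. Find the first position where they differ. By Lemma~\ref{lem:exit}, the windows before that position do not change the nearest common ancestor of $y$ and $y'$. The two symbols at that position determine it, through Lemmas~\ref{lem:exit} and~\ref{lem:symbol} or through the snapshot.

Similarly, $\rt_\tau(y)$ is determined by the first symbol of $\sig_W(y)$ whose exit is not $0$. If there is no such symbol, it is read from the snapshot. Both computations take $\Oh(\log n)$ time.

A query at time $t$ thus reduces to computing the signatures of its arguments at the window $(t-1,t]$. We do so from the snapshot forward. Given $\sig_{W'}(y)$, the symbol of $y$ in $W$ is found as follows.

\medskip\noindent\underline{$(x,c)\leftarrow\op{Symbol}(W,y)$}:
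\begin{enumerate}
\item Locate $\sig_{W'}(y)$ in the sorted list of the signatures at $W'$ of the nodes of $S$.
\item Among the at most two neighbors of $y$ in this list, choose the node $s$ that maximizes $\nca_\sigma(y,s)$. Let $x=\nca_\sigma(y,s)$. If $y\in S$, take $s=x=y$.
\item Find the highest ancestor $s'$ of $s$ in $C_\sigma$ with $s'\ge x$.
\item Route the key $x$ through the network of $W$, starting at the initial solid path of $s'$. Let $c$ be the bottom of the path reached.
\end{enumerate}

\paragraph{Correctness}
The exit of $y$ is its lowest ancestor whose subtree meets $S$. By Lemma~\ref{lem:preorder}, that subtree is an interval of the order that contains $y$. So it contains $y$ itself as a member of $S$ or one of the two neighbors, and Step~2 finds the exit. Since $x$ is an ancestor of $s$, it lies on the initial solid path of the node $s'$ found in Step~3. By Section~\ref{sec:window}, Step~4 finds its final solid path and hence its carrier.

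\subsection{The \op{Merge} and \op{Cut} Operations}

An update is appended to the record, and the constructions in progress are advanced according to the schedule. A window $W=(\sigma,\tau]$ with predecessor $W'$ is built in four phases. The chain of $W'$ is available by Lemma~\ref{lem:schedule}.

\paragraph{Phase I: Finding the marked nodes}
Compute the signatures at $W'$ of the arguments of the updates in $W$, and from them the roots of these arguments at time $\sigma$. Sort the arguments, their roots and $0$ by signature, and add the nearest common ancestors of consecutive nodes. Since the order is a preorder, the resulting set $S$ is closed under $\nca_\sigma$. It meets the requirements of Section~\ref{sec:window}.

\paragraph{Phase II: Compressing the tree}
Compute and sort the signatures at $W'$ of all nodes of $S$. The parent in $C_\sigma$ of each node after the first is its nearest common ancestor with the preceding node. Store for each node of $C_\sigma$ its ancestors at distances that are powers of two.

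\paragraph{Phase III: Replaying the updates}
Compute $C_\tau$ and the switching network by Lemma~\ref{lem:replay}.

\paragraph{Phase IV: Preparing for queries}
Preprocess the network by Lemma~\ref{lem:route} and the tree $C_\tau$ by Lemma~\ref{lem:symbol}. Preprocess the sorted signatures for the binary search of Manber and Myers~\cite{MM}. For a sorted list of $q$ strings of length $r$, this takes $\Oh(qr)$ time, and a string can then be located with $\Oh(r+\log q)$ symbol comparisons.

\medskip

To build a snapshot, apply Lemma~\ref{lem:replay} to the previous snapshot and the $2^L$ updates of the block, taking all nodes as $S$. Then discard the ghosts.

\section{Analysis of the Data Structure}

\begin{lemma}\label{lem:sig}
The signature of any node at a completed window can be computed in $\Oh(\log^2 n)$ time.
\end{lemma}

\begin{proof}
There are $\Oh(\log n)$ calls to \op{Symbol}, and we show that each takes $\Oh(\log n)$ time. Step~1 searches among $\Oh(n)$ strings of length $\Oh(\log n)$, with constant time per symbol comparison. Step~2 computes two nearest common ancestors from signatures that are already known. Step~3 is a binary search with the stored ancestors, which is valid because values decrease toward the root. Step~4 is a query of Lemma~\ref{lem:route}.
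\end{proof}

\begin{lemma}\label{lem:build}
A block of $k$ updates is built in $\Oh(k\log^2 n)$ time and space.
\end{lemma}

\begin{proof}
For a window, Phases~I and~II compute $\Oh(k)$ signatures, each in $\Oh(\log^2 n)$ time. They also make $\Oh(k\log n)$ comparisons and ancestor computations on signatures, each in $\Oh(\log n)$ time. Phase~III takes $\Oh(k\log^2 n)$ time by Lemma~\ref{lem:replay}. The network has $\Oh(k\log n)$ vertices, so Phase~IV also takes $\Oh(k\log^2 n)$ time.

For a snapshot, $k=2^L\ge n$, and the bound follows from Lemma~\ref{lem:replay}. The space used is at most the time spent.
\end{proof}

The bounds of Theorem~\ref{thm:io} and Lemma~\ref{lem:replay} are amortized, but they are used only inside the construction of one block. The total time of that construction is bounded on every input, so it can be spread evenly as the schedule requires.

\begin{thm}\label{thm:main}
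There is a deterministic data structure for a heap-ordered forest on $n$ nodes that supports \op{Link}, \op{Cut} and \op{Merge} in $\Oh(\log^3 n)$ worst-case time, and \op{Root} and \op{NCA} in $\Oh(\log^2 n)$ worst-case time. It uses $\Oh(n\log^2 n)$ space and is initialized from any forest in $\Oh(n)$ time.
\end{thm}

\begin{proof}
Initialization builds one snapshot. A query computes at most two signatures and then proceeds as in Section~\ref{sec:queries}, so Lemma~\ref{lem:sig} gives its bound. By Lemmas~\ref{lem:schedule} and~\ref{lem:build}, an update spends $\Oh(\log^2 n)$ time on each of $L+1$ levels. Only $\Oh(1)$ blocks of each level are stored, and their sizes form a geometric series.
\end{proof}

\section{The \op{Search} and \op{Parent} Operations}

The queries above ask where a given element has gone. \op{Search} and \op{Parent} ask which element has arrived at a given place, and this is a harder question.

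In the \emph{Online Matrix-Vector problem} (OMv), we are given a Boolean $N\times N$ matrix $M$ and then $N$ Boolean vectors, one at a time. The Boolean product of $M$ with each vector must be reported before the next vector arrives. The OMv conjecture~\cite{HKNS} states that this cannot be done in $\Oh(N^{3-\varepsilon})$ total time for any $\varepsilon>0$.

\begin{thm}\label{thm:lower}
Suppose that \op{Merge} and \op{Search} on sets, or \op{Merge} and \op{Parent} on trees, can be supported on $n$ elements in worst-case time $T(n)$, after $\Oh(nT(n))$ initialization time. Then OMv can be solved in $\Oh(N^2\,T(N^2+N))$ time. In particular, the OMv conjecture excludes $T(n)=\Oh(n^{1/2-\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

\begin{proof}
Take the pairs $(i,j)$ with $1\le i\le N$ and $1\le j\le N+1$, in lexicographic order. Using $\Oh(N^2)$ merges, form the sets $A_j=\{(i,j)\mid M_{ij}=1\}$ for $j\le N$, and the set $Z=\{(i,N+1)\mid 1\le i\le N\}$. In the tree version, each of these sets is a path.

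Given a vector $v$, merge into $Z$ every nonempty $A_j$ with $v_j=1$. For paths, this is done by merging their bottom nodes. Entry $i$ of the product is $1$ exactly when the predecessor of $(i,N+1)$ in the resulting set has first coordinate $i$. One \op{Search} or \op{Parent} decides this. Finally, restore the structure by undoing all writes to memory made for this vector. Each vector takes $\Oh(N\,T(N^2+N))$ time.
\end{proof}

The undoing step is what requires a worst-case bound, so the theorem does not conflict with Theorem~\ref{thm:io}. For dictionaries, its exponent is tight.

\begin{thm}\label{thm:search}
After $\Oh(n)$ initialization time, \op{Merge}, \op{Split}, \op{Find} and \op{Search} can be supported in $\Oh(\sqrt n\log n)$ worst-case time each.
\end{thm}

\begin{proof}
\op{Find} is provided by Theorem~\ref{thm:usf}. Let $B=\lceil\sqrt n\rceil$. After every $B$ updates we start a new snapshot, which stores each nonempty set as a sorted array, together with a sorted table of names. It is obtained from the previous snapshot in $\Oh(n\log n)$ time by Lemma~\ref{lem:route}, and this work is spread over the next $B$ updates. The latest complete snapshot is thus at most $2B$ updates old.

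Write $p(Y,x)$ for the largest element of $Y$ that is at most $x$, or $-\infty$ if there is none. Each $\op{Split}(A,\theta)$ computes and records $p(A,\theta)$. We evaluate $p(Y,x)$ according to how $Y$ was created:
\begin{itemize}
\item If $Y$ existed at the time of the snapshot, use binary search.
\item If $Y=A\cup A'$, return $\max(p(A,x),p(A',x))$.
\item If $Y=\{a\in A\mid a\le\theta\}$, return the recorded value if $x\ge\theta$, and $p(A,x)$ otherwise.
\item If $Y=\{a\in A\mid a>\theta\}$, return $p(A,x)$ if it exceeds $\theta$, and $-\infty$ otherwise.
\end{itemize}
Every recursive call has the same key $x$. With memoization, each of the $\Oh(B)$ sets involved is evaluated once, in $\Oh(\log n)$ time.
\end{proof}

\end{document}
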